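# Invertibility of affine quadrics by projection from a point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmann proved that the reduced motive of a smooth affine quadric is tensor-invertible. We give a short geometric proof that uses only homotopy invariance and purity. It works with integer coefficients and exhibits the inverse. The same argument proves invertibility in the stable motivic homotopy category of any finite-dimensional noetherian base scheme.

## 1. Introduction

Let $k$ be a perfect field of exponential characteristic $e\ne2$. Let $\phi(t_1,\dots,t_n)$ be a non-degenerate quadratic form over $k$, with $n\ge1$, and let $a\in k^\times$. Put
$$X=\{\phi=a\}\subset\mathbb A^n,\qquad \widetilde M(X)=\operatorname{Cone}\bigl(M(X)\to\mathbb Z\bigr)[-1].$$
With $r=\phi-at_0^2$, write
$$P=\mathbb P^n,\qquad H=\{t_0=0\},\qquad Y=\{r=0\}\subset P,\qquad Q=Y\cap H.$$
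Then $Y$ and $Q$ are smooth projective quadrics ($Q$ is empty if $n=1$), and $X=Y\setminus Q$.

**Theorem 1.** *Let $D=\operatorname{Cone}\bigl(M(H\setminus Q)\to M(P\setminus Y)\bigr)$. In Voevodsky's category $\mathbf{DM}^{\rm eff}_{\rm gm}(k,\mathbb Z)$,*
$$\widetilde M(X)\otimes D\;\cong\;\mathbb Z(n)[2n-1].$$
*Hence $\widetilde M(X)$ is invertible in $\mathbf{DM}_{\rm gm}(k,\mathbb Z)$, with inverse $D(-n)[1-2n]$. By extension of coefficients, it is invertible in $\mathbf{DM}(k,\mathbb Z[1/e])$.*

### Previous results

The last assertion is the main theorem of Bachmann [B1, Theorem 33]. Earlier, Hu [Hu] had treated affine Pfister quadrics of small dimension. For $n=1$, the object $D$ is the reduced motive of the norm-one torus that appears in her work. Split affine quadrics are known to be motivic spheres [ADF].

I know of two proofs of the general statement.

- Bachmann [B1] uses weight structures and Verdier quotients to construct tensor functors indexed by the finitely generated extensions of $k$. He proves that they are jointly conservative on the category generated by quadrics. He then evaluates them on $\widetilde M(X)$ using theorems of Springer and Rost.
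- Vishik [Vi], in his study of the Picard group of $\mathbf{DM}_{\rm gm}(k,\mathbb Z/2)$, replaces these functors by projectors attached to Čech simplicial schemes. He uses results on motives of quadrics to show that, for a suitable conservative family of projectors, all projections of $\widetilde M(X)$ are Tate motives. From invertibility and duality he also deduces a formula for the inverse [Vi, Proposition 2.1].

Invertibility in $\mathbf{SH}(k)[1/e]$ was deduced from [B1] by further conservativity theorems, which rest on the Milnor conjectures [B2]; see also [Bo].

### What is new

Both earlier proofs detect invertibility with a conservative family of functors. Here the isomorphism of Theorem 1 is read off from one commutative square. The proof uses no weight structures, Čech projectors, duality, field extensions, induction, or structure theory of quadratic forms and their motives. It does not invert $e$. Its geometric input is classical stereographic projection, which also underlies Rost's decomposition of the motive of an isotropic quadric [R].

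The proof is complete at the end of §3. In §4 we recover Vishik's formula, with integer coefficients. In §5 we run the same proof over a general base, with no prime inverted; to my knowledge that result is new. The other results of [B1], namely conservativity, Pic-injectivity and Hu's relations for Pfister quadrics, are neither used nor reproved.

## 2. Two standard facts

The category $\mathbf{DM}^{\rm eff}_{\rm gm}(k,\mathbb Z)$ is built from bounded complexes of smooth varieties and finite correspondences, and $M(U)\otimes M(U')=M(U\times U')$ [Vo, §2.1]. We form cones as mapping cones of such complexes. They are therefore functorial, and the two iterated cones of a commutative square agree. For $Z$ closed in a smooth variety $U$, put
$$M_Z(U)=\operatorname{Cone}\bigl(M(U\setminus Z)\to M(U)\bigr).$$

**(H) Homotopy invariance.** Call $E\to U$ an *affine-space bundle* if it is Zariski-locally of the form $U\times\mathbb A^d\to U$. Then $M(E)\to M(U)$ is an isomorphism. This follows at once from the homotopy and Mayer–Vietoris relations that define the category.

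**(P) Purity** ([Vo, Proposition 3.5.4], [Dé, Proposition 1.12]). If $Z\subset U$ is smooth and closed of codimension $c$, there is an isomorphism
$$M_Z(U)\cong M(Z)(c)[2c].$$
It is natural for morphisms $f\colon U'\to U$ of smooth varieties that are *transversal* to $Z$, meaning that the scheme $f^{-1}(Z)$ is smooth of codimension $c$ in $U'$.

## 3. Proof of Theorem 1

Let $b(x,y)=r(x+y)-r(x)-r(y)$. We use the same letter for a point of $P$ and for a vector representing it. If $r(x)=0$, then
$$r(y+\lambda x)=r(y)+\lambda\,b(x,y),\qquad b(x,y+\lambda x)=b(x,y).\tag{1}$$

**Lemma 2.** *For any smooth projective quadric $Y$, both projections from*
$$N(Y)=\{(x,y)\in Y\times Y: b(x,y)\neq0\}$$
*to $Y$ are affine-space bundles.*

*Proof.* By symmetry it suffices to treat the first projection. The linear form $b(x,-)$ is the differential of $r$ at $x$, so it is nonzero at every point $x$ of $Y$. It kills $x$. Zariski-locally on $Y$ we can therefore complete $x$ to a basis $x,v,u_1,\dots,u_d$ with $b(x,v)=1$ and $b(x,u_i)=0$.

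A point $y$ with $b(x,y)\ne0$ has a unique representative $v+\sum c_iu_i+\lambda x$. By (1), it lies on $Y$ exactly when $\lambda=-r(v+\sum c_iu_i)$. So the coordinates $c_1,\dots,c_d$ trivialize the projection. ∎

**Notation.** For a subvariety $Z$ of $P$ or of $Y\times P$, let $\partial Z$ be its part lying over $H$. For $U$ open in $P$ or in $Y\times P$, and $Z$ closed in $U$, put
$$F(U)=\operatorname{Cone}\bigl(M(\partial U)\to M(U)\bigr),$$
$$F_Z(U)=\operatorname{Cone}\bigl(F(U\setminus Z)\to F(U)\bigr)\cong\operatorname{Cone}\bigl(M_{\partial Z}(\partial U)\to M_Z(U)\bigr).$$
Thus $F(P\setminus Y)=D$. Also $F(P)\cong\mathbb Z(n)[2n]$ by (H) and (P), because the complement of the point $(1:0:\dots:0)$ is a line bundle with zero section $H$.

Consider the open set
$$\Omega=\{(x,y)\in Y\times P:\ r(y)\ne0\ \text{ or }\ b(x,y)\neq0\}.$$
It contains $N:=N(Y)=\Omega\cap(Y\times Y)$ as a smooth closed divisor. A subscript $X$ or $Q$ on $\Omega$ or $N$ means that the *first* coordinate is restricted to $X$ or $Q$. We have
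$$\Omega_X\setminus N_X=X\times(P\setminus Y),\qquad\text{so}\qquad F(\Omega_X\setminus N_X)=M(X)\otimes D.$$
The projection $(x,y)\mapsto y$ therefore gives a commutative diagram
$$
\begin{array}{ccccc}
M(X)\otimes D&\longrightarrow&F(\Omega_X)&\longrightarrow&F_{N_X}(\Omega_X)\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
D&\longrightarrow&F(P)&\longrightarrow&F_Y(P).
\end{array}\tag{2}
$$
In each row, the last term is the cone of the first arrow. The left vertical arrow is the structure map $M(X)\to\mathbb Z$ tensored with $D$.

**Step 1: $F(\Omega_X)=0$.**

Represent $x\in X$ by the vector with $t_0(x)=1$. Every vector $y$ is uniquely $h+\lambda x$ with $t_0(h)=0$. Projection from $x$, that is $(x,y)\mapsto(x,h)$, makes $\{(x,y)\in X\times P:y\neq x\}$ a line bundle over $X\times H$. Its zero section is the inclusion of $X\times H$.

The set $\Omega_X$ lies in this line bundle, since $r(x)=b(x,x)=0$. By (1),
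$$r(y)=b(x,y)=0\iff r(h)=b(x,h)=0.$$
Hence $\Omega_X$ is the restriction of the line bundle to the open subset $\partial\Omega_X\subset X\times H$. By (H), $M(\partial\Omega_X)\to M(\Omega_X)$ is an isomorphism.

**Step 2: the right vertical arrow of (2) is an isomorphism.**

Since $N_X=N\setminus N_Q$, this arrow factors as
$$F_{N_X}(\Omega_X)\xrightarrow{\ \alpha\ }F_{N_X}(\Omega\setminus N_Q)\xrightarrow{\ \beta\ }F_N(\Omega)\xrightarrow{\ \gamma\ }F_Y(P).$$

The map $\alpha$ comes from open immersions that are the identity on the supports $N_X$ and $\partial N_X$. It is an isomorphism by (P).

The map $\beta$ comes from the inclusions $\Omega\setminus N\subset\Omega\setminus N_Q\subset\Omega$, so its cone is $F_{N_Q}(\Omega)$. The subvarieties
$$N_Q=\Omega\cap(Q\times Y),\qquad \partial N_Q=\Omega\cap(Q\times Q)=N(Q)$$
are smooth of codimension $2$ in $\Omega$ and $\partial\Omega$ respectively. Both are affine-space bundles over $Q$ via the first projection, by Lemma 2 for $Y$ and for $Q$. So $M(\partial N_Q)\to M(N_Q)$ is an isomorphism by (H), and $F_{N_Q}(\Omega)=0$ by (P).

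The map $\gamma$ comes from the projections $\Omega\to P$ and $\partial\Omega\to H$. These are smooth, hence transversal to $Y$ and $Q$. On supports they induce the second projection $N\to Y$ and its restriction $\partial N\to Q$. Both are affine-space bundles by Lemma 2. So $\gamma$ is an isomorphism by (H) and (P).

**Conclusion.** By Step 2, the iterated cone of the left square of (2) is zero. Hence the left and middle vertical arrows have isomorphic cones. The left cone is $\widetilde M(X)[1]\otimes D$. By Step 1, the middle cone is $F(P)\cong\mathbb Z(n)[2n]$. This proves Theorem 1. ∎

## 4. The inverse is again an affine quadric

For $a=1$ and $\mathbb Z/2$-coefficients, the following is Vishik's formula [Vi, Proposition 2.1 and its proof].

**Corollary 3.** *Let $X'=\{s^2-a\phi=1\}\subset\mathbb A^{n+1}$. Then $D\cong\widetilde M(X')$, and so*
$$\widetilde M(X)\otimes\widetilde M(X')\cong\mathbb Z(n)[2n-1].$$

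*Proof.* The equation $r=t_0$ can be rewritten as $(2at_0+1)^2-a\phi(2t_1,\dots,2t_n)=1$. So we may take $X'=\{r=t_0\}$.

Let $B$ be the blow-up of $X'$ at the origin. It lies in the total space of $\mathcal O_P(-1)$. Write a vector there as $\lambda u$, where $u$ is a local generator of $\mathcal O_P(-1)$. Then $B$ has the equation
$$\lambda\,r(u)=t_0(u).$$
The exceptional divisor $\{\lambda=0\}$ is thus $H$.

Let $C\subset B$ be the preimage of $Y\subset P$. The equation shows that $B\setminus C\cong P\setminus Y$ and that $C$ is the total space of $\mathcal O_Q(-1)$. So $C$ is a smooth divisor, and it meets $H$ transversally in its zero section $Q$. By (H) and (P), the map $M_Q(H)\to M_C(B)$ is an isomorphism. Interchanging the order of the cones gives
$$D\cong\operatorname{Cone}\bigl(M(H)\to M(B)\bigr).$$
By the blow-up triangle $M(H)\to M(B)\oplus\mathbb Z\to M(X')\to M(H)[1]$ [Vo, Proposition 3.5.2], this is the cone of the map $\mathbb Z\to M(X')$ given by the origin. That cone is $\widetilde M(X')$. ∎

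## 5. The same proof over a base scheme

Let $S$ be a noetherian scheme of finite Krull dimension. Let $r(t_0,\dots,t_n)$, with $n\geq1$, be any quadratic form with coefficients in $\Gamma(S,\mathcal O_S)$. Define $P,H,Y,Q$ over $S$ as in §1, and put $X=Y\setminus Q$. Assume that $Y\subset P$ and $Q\subset H$ are smooth over $S$ of relative codimension one. We do not assume that $2$ is invertible.

We work in the pointed motivic homotopy theory of $S$ [MV], with $T=\mathbb A^1/(\mathbb A^1\setminus0)$. Put
$$\widetilde\Sigma X=\operatorname{cofib}(X_+\to S^0),\qquad \mathcal D=(P\setminus Y)_+/(H\setminus Q)_+.$$

**Theorem 4.** *There is an equivalence of pointed motivic spaces*
$$S^1\wedge\widetilde\Sigma X\wedge\mathcal D\;\simeq\;S^1\wedge T^{\wedge n}.$$
*In particular, $\Sigma^\infty\widetilde\Sigma X$ is invertible in $\mathbf{SH}(S)$.*

*Proof.* In §3, replace $M(U)$ by $U_+$, tensor products by smash products, and cones by homotopy cofibres. Lemma 2, diagram (2) and Step 1 are unchanged. We have $F(P)=P/H\simeq T^{\wedge n}$ [MV, §3, Corollary 2.18].

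Purity now reads $U/(U\setminus Z)\simeq\operatorname{Th}(\nu)$, where $\nu$ is the normal bundle of $Z$ in $U$ [MV, §3, Theorem 2.23]. It is natural for transversal maps, because the deformation to the normal cone that defines it is natural.

We also need (H) for Thom spaces. Let $g\colon Z'\to Z$ be an affine-space bundle and $\xi$ a vector bundle on $Z$. Then
$$\operatorname{Th}(g^*\xi)\to\operatorname{Th}(\xi)\quad\text{is an equivalence.}\tag{3}$$
Indeed, $g^*\xi\to\xi$ is an affine-space bundle, and so is its restriction to the complements of the zero sections.

Now consider Step 2. The map $\alpha$ is an equivalence as before. For $\gamma$, the normal bundles of $N$ and $\partial N$ are pulled back from those of $Y\subset P$ and $Q\subset H$. So $\gamma$ is an equivalence by (3).

For $\beta$, the normal bundle of $N_Q$ in $\Omega$ is $\mathcal O(1,0)\oplus\mathcal O(0,2)$. The section $b$ trivializes $\mathcal O(1,1)$ on $N$. Hence this normal bundle is isomorphic to the pullback of
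$$\xi=\mathcal O_Q(1)\oplus\mathcal O_Q(-2)$$
along the first projection. By transversality, the normal bundle of $\partial N_Q$ in $\partial\Omega$ is its restriction. By (3), the two Thom spaces map compatibly to $\operatorname{Th}(\xi)$ by equivalences. So $F_{N_Q}(\Omega)$, the cofibre of $\beta$, is contractible.

It follows that the iterated cofibre of the left square of (2) is contractible. Taking vertical cofibres first, we obtain a map
$$f\colon\widetilde\Sigma X\wedge\mathcal D\longrightarrow T^{\wedge n}$$
with contractible cofibre. By the Puppe sequence, $S^1\wedge f$ is an equivalence. Finally, $S^1$ and $T$ are invertible in $\mathbf{SH}(S)$. ∎

## References

[ADF] A. Asok, B. Doran, J. Fasel, *Smooth models of motivic spheres and the clutching construction*, Int. Math. Res. Not. 2017, no. 6, 1890–1925.

[B1] T. Bachmann, *On the invertibility of motives of affine quadrics*, Doc. Math. 22 (2017), 363–395; arXiv:1506.07377.

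[B2] T. Bachmann, *On the conservativity of the functor assigning to a motivic spectrum its motive*, Duke Math. J. 167 (2018); arXiv:1506.07375.

[Bo] M. Bondarko, *On infinite effectivity of motivic spectra and the vanishing of their motives*, arXiv:1602.04477.

[Dé] F. Déglise, *Around the Gysin triangle I*, in: Regulators, Contemp. Math. 571 (2012); arXiv:0804.2415.

[Hu] P. Hu, *On the Picard group of the stable $\mathbb A^1$-homotopy category*, Topology 44 (2005), 609–640.

[MV] F. Morel, V. Voevodsky, *$\mathbb A^1$-homotopy theory of schemes*, Publ. Math. IHÉS 90 (1999), 45–143.

[R] M. Rost, *The motive of a Pfister form*, preprint, 1998.

[Vi] A. Vishik, *Affine quadrics and the Picard group of the motivic category*, Compos. Math. 155 (2019), 1500–1520; arXiv:1802.06112.

[Vo] V. Voevodsky, *Triangulated categories of motives over a field*, in: Cycles, Transfers, and Motivic Homology Theories, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000, 188–238.
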